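\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[letterpaper,textwidth=5.9in,textheight=8.5in,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\title{The Huang--Jiang--Oblomkov identities without coprimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\defn}{\textbf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

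\begin{document}

\begin{abstract}
For coprime $a$ and $b$, Huang, Jiang, and Oblomkov introduced a multiple
$q$-series with one variable for each cell below the diagonal of an
$a\times b$ rectangle, and predicted that it is an infinite product
$P_{a,b}$ of modulus $a+b$. Huang, Lau, and Ono have proved this. We remove
the coprimality hypothesis. If $d=\gcd(a,b)$, we show that the series equals
$P_{a/d,b/d}^{\,d}\,P_{d,\,a+b-d\pm1}$, where the sign records whether the
cells on the diagonal are kept. We also deform the series by $d-1$ integer
parameters, evaluate every deformation as a finite sum of products, and show
that a $q$-Whittaker average of the deformations equals $P_{a,b}$ itself.
This extends identities of Bressoud and of Garrett, Ismail, and Stanton to
all $(a,b)$. The proofs count lattices on a curve with $d$ branches, and
take the coprime case as an input.
\end{abstract}

\maketitle

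\section{Introduction}

The first Rogers--Ramanujan identity is the case $k=1$ of the
Andrews--Gordon identity \cite{Andrews}
\begin{equation}\label{eq:AG}
\sum_{n_1\ge\dots\ge n_k\ge0}
\frac{q^{n_1^2+\dots+n_k^2}}{(q)_{n_1-n_2}\cdots(q)_{n_{k-1}-n_k}(q)_{n_k}}
=\frac{(q^{k+1},q^{k+2},q^{2k+3};q^{2k+3})_\infty}{(q)_\infty}.
\end{equation}
All of these moduli are odd. Bressoud \cite{Bressoud} reached the even ones
by giving the last variable a different weight:
\begin{equation}\label{eq:Br}
\sum_{n_1\ge\dots\ge n_k\ge0}
\frac{q^{n_1^2+\dots+n_k^2}}{(q)_{n_1-n_2}\cdots(q)_{n_{k-1}-n_k}(q^2;q^2)_{n_k}}
=\frac{(q^{k+1},q^{k+1},q^{2k+2};q^{2k+2})_\infty}{(q)_\infty}.
\end{equation}

By counting modules on the curve $x^a=y^b$, Huang, Jiang, and Oblomkov (HJO)
\cite{HJO} were led to a family of identities indexed by coprime pairs
$(a,b)$, in which \eqref{eq:AG} is the member $(2,2k+1)$. Coprimality
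excludes the pairs $(2,2k)$, where \eqref{eq:Br} belongs. This paper treats
all of the excluded pairs.

\medskip

We first define both sides for arbitrary positive integers $a,b$.
Throughout,
\[ d=\gcd(a,b),\qquad \alpha=a/d,\qquad \beta=b/d,\qquad \kappa=\alpha+\beta.\]
Consider the Young diagrams
\[ Y^+=\{(i,j)\in\Z_{\ge1}^2: ai+bj\le ab\},\qquad
   Y^-=\{(i,j)\in\Z_{\ge1}^2: ai+bj<ab\}.\]
They differ by the \defn{diagonal cells} $p_r=(r\beta,a-r\alpha)$,
$1\le r<d$. When $d>1$, the function $ai+bj$ can take the same value at
different cells. We break these ties by tilting the line slightly, as is
customary for lattice paths \cite{BHMPS}. Put
\[ b'=b-\frac1{2a},\qquad \ell(i,j)=ai+b'j,\qquad
   U(z)=1_{z\ge0}-1_{z\ge a}-1_{z\ge b'}+1_{z\ge a+b'}.\]
An array $\bn=(n_p)$ indexed by $Y^\pm$ is extended by zero to $\Z^2$.
Define
\begin{gather}
Q(\bn)=\sum_{p,p'}U\bigl(\ell(p)-\ell(p')\bigr)\,n_pn_{p'},\notag\\
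Z^\pm_{a,b}(q)=\sum_{\bn}q^{Q(\bn)}\prod_{(i,j)\in Y^\pm}
\frac{(q)_{n_{i,j}-n_{i+1,j+1}}}{(q)_{n_{i,j}-n_{i+1,j}}(q)_{n_{i,j}-n_{i,j+1}}},
\label{eq: Z}
\end{gather}
where $\bn$ runs over the plane partitions of shape $Y^\pm$, that is,
$n_{i,j}\ge\max(n_{i+1,j},n_{i,j+1})$. If $d=1$, then
$(i,j)\mapsto ab-ai-bj$ identifies $Y^+=Y^-$ with the gaps of the semigroup
$\langle a,b\rangle$, the tilt has no effect, and $Z^\pm_{a,b}$ is the HJO
series $Z_{a,b}$. The product side was defined in \cite{HJO} for all $a,b$:
\[ P_{a,b}(q)=\prod_{n\ge1}(1-q^n)^{-r_{a,b}(n)},\]
where $r_{a,b}(n)=\min\{a,b,\mathrm{dist}(an,(a+b)\Z)\}-1+1_{(a+b)\Z}(n)$.

HJO conjectured that $Z_{a,b}=P_{a,b}$ when $d=1$. Huang, Lau, Ono, and
Paule \cite{HLOP} proved this for $a=3$ and $b=4,5,7,8$, and Lau and Ono
\cite{LO} proved it for $a=3$. The conjecture is now known in full.

\begin{theorem}[Huang--Lau--Ono \cite{HLO}]\label{thm:HLO}
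If $\gcd(a,b)=1$, then $Z_{a,b}(q)=P_{a,b}(q)$.
\end{theorem}

Both sides are symmetric in $a$ and $b$, and both equal $1$ if $a=1$ or
$b=1$.

\subsection{What happens when $a$ and $b$ have a common factor?}

Our main result says that both sums are still products.

\begin{theorem}\label{thm:main}
For all integers $a,b>1$ and $\abs q<1$, we have
\[ Z^\pm_{a,b}(q)=P_{a/d,\,b/d}(q)^d\;P_{d,\,a+b-d\pm1}(q).\]
\end{theorem}

For $d=1$ the last factor is $1$. The sums do not depend on the way we broke
ties, because they count matrices.

\begin{theorem}\label{thm:matrix}
Let $\F$ be a finite field. Let $M^\pm_n(\F)$ be the set of commuting pairs
$(A,B)$ of $n\times n$ matrices over $\F$ such that $A^{i-1}B^{j-1}=0$ for
all $(i,j)\in\Z_{\ge1}^2\setminus Y^\pm$. Then
\[ \sum_{n\ge0}\frac{\abs{M_n^\pm(\F)}}{\abs{\GL_n(\F)}}=Z^\pm_{a,b}(1/\abs\F).\]
\end{theorem}

\begin{remark}\label{rmk:ob}
The closest earlier work is that of Oblomkov \cite{Ob}. He expresses the
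weighted count of finite modules on any plane branch as a product of factors
$P_{a_i,b_i}$ with $a_i,b_i$ coprime. For a branch with Puiseux
characteristic $(a;b,b+1)$, his product is the one in the $+$ case of
Theorem~\ref{thm:main}. That case should therefore be regarded as a
$q$-series form of his result. The $-$ case would require the characteristic
$(a;b,b-1)$, which no branch has. To our knowledge, the $-$ case and
Theorems~\ref{thm:sum}--\ref{thm:GIS} below are new.
\end{remark}

Theorem~\ref{thm:main} comes from a finer sum-to-sum identity. For
$\bm\in\Z_{\ge0}^{d-1}$, let $Z^{\bm}_{a,b}$ be the part of $Z^+_{a,b}$ in
which $n_{p_r}=m_r$ for $1\le r<d$.

\begin{theorem}[Sum-to-sum identity]\label{thm:sum}
For all $a,b\ge1$ and all $\bm$, the quotient
$Z^{\bm}_{a,b}(q)/P_{\alpha,\beta}(q)^d$ depends only on $a+b$, $d$, and
$\bm$. Thus
\[ Z^{\bm}_{a,b}=P_{\alpha,\beta}^{\,d}\,Z^{\bm}_{d,\,a+b-d}
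                =P_{\alpha,\beta}^{\,d}\,Z^{\bm}_{a+b-d,\,d}.\]
\end{theorem}

When $d=2$ there is a single diagonal cell, and Theorem~\ref{thm:sum}
implies that Bressoud's modification works for every such pair:
\begin{equation}\label{eq:d=2}
\sum_{m\ge0}\frac{Z^{(m)}_{a,b}(q)}{(-q;q)_m}=P_{a,b}(q).
\end{equation}
For example, if $(a,b)=(4,6)$, then $Y^-$ and $Y^+$ have shapes $(4,2,1)$
and $(4,3,1)$. The sum $Z^-_{4,6}$, the sum \eqref{eq:d=2}, and the sum
$Z^+_{4,6}$ equal, respectively,
\[ \frac{(q^4,q^5,q^9;q^9)_\infty}{(q)_\infty(q,q^4;q^5)_\infty^2},\qquad
   \frac{(q^5,q^5,q^{10};q^{10})_\infty}{(q)_\infty(q,q^4;q^5)_\infty^2},\qquad
   \frac{(q^5,q^6,q^{11};q^{11})_\infty}{(q)_\infty(q,q^4;q^5)_\infty^2}.\]

To obtain $P_{a,b}$ for every $d$, we deform $Z^-_{a,b}$. Call
$\eta\in\Z^d$ \defn{dominant} if $\eta_1\ge\dots\ge\eta_d$, and write
$\Delta_r=\eta_r-\eta_{r+1}$, $\abs\eta=\sum\eta_r$, and
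$\norm\eta^2=\sum\eta_r^2$. Attach to $\eta$ the vector $h=(h_1,\dots,h_a)$
with $h_1=\infty$, with $h_{a-r\alpha+1}=\Delta_r$ for $1\le r<d$, and with
all other entries zero. Put
\[ \Lambda_h(\bn)=\sum_{j=2}^a h_j\sum_{p:\ -b'<\ell(p)-b'j<a}n_p,\qquad
   B_h(\bn)=\prod_{(i,j)\in Y^+}
   \qbin{h_j+n_{i,j-1}-n_{i+1,j}}{n_{i,j}-n_{i+1,j}}{q},\]
and define
\begin{equation}\label{eq:T}
T_\eta(q)=\sum_{\bn\in\Z_{\ge0}^{Y^-}}q^{Q(\bn)+\Lambda_h(\bn)}B_h(\bn).
\end{equation}
Then $T_0=Z^-_{a,b}$. Let $\W_\eta(z;q)=\sum_\xi K_{\eta\xi}(q)z^\xi$ be the
$q$-Whittaker polynomial in $z=(z_1,\dots,z_d)$. It is the explicit sum of
products of Gaussian coefficients recalled in \eqref{eq:GT}.

\begin{theorem}\label{thm:theta}
For all $a,b\ge1$, we have
\[ \sum_{\substack{\eta\ \mathrm{dominant}\\ \abs\eta=0}}
   \frac{q^{\kappa\norm\eta^2/2}\,\W_\eta(z;q^{-1})}
        {(q)_{\Delta_1}\cdots(q)_{\Delta_{d-1}}}\,T_\eta(q)
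   =\frac{P_{\alpha,\beta}(q)^d}{(q)_\infty^{d-1}}
    \sum_{\substack{\nu\in\Z^d\\ \abs\nu=0}}q^{\kappa\norm\nu^2/2}z^\nu.\]
If $z_1,\dots,z_d$ are the $d$-th roots of unity, then both sides equal
$P_{a,b}(q)$.
\end{theorem}

For $d=1$ this is Theorem~\ref{thm:HLO}, and for $(a,b)=(2,2k)$ the last
assertion is \eqref{eq:Br}. The individual sums $T_\eta$ can be evaluated as
well. Write
\[ \Theta(w_1,\dots,w_d;t)=(t;t)_\infty^{d-1}
   \prod_{1\le r<s\le d}(w_s/w_r,\;tw_r/w_s;t)_\infty.\]

\begin{theorem}\label{thm:GIS}
For all $a,b\ge1$ and all dominant $\eta\in\Z^d$, the series $T_\eta(q)$
equals the finite sum of products
\begin{multline*}
\frac{P_{\alpha,\beta}(q)^d}{(q)_\infty^{d-1}}
\Biggl(\prod_{r=1}^{d-1}(-1)^{\Delta_r}q^{\binom{\Delta_r+1}2}\Biggr)\\
\times\sum_{\xi}q^{\kappa(\norm\xi^2-\norm\eta^2)/2}K_{\eta\xi}(q^{-1})\,
\Theta\bigl(q^{\kappa(1-\xi_1)},\dots,q^{\kappa(d-\xi_d)};q^{a+b-1}\bigr).
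\end{multline*}
\end{theorem}

For $(a,b)=(2,4)$ we have $T_\eta=\sum_nq^{n^2+\Delta_1n}/(q)_n$, and we
recover the evaluation of this series by Garrett, Ismail, and Stanton
\cite{GIS}.

\begin{remark}
Theorem~\ref{thm:HLO} is an input, and we do not reprove it. For $d\ge3$,
our sum for $P_{a,b}$ involves roots of unity, and we do not have a termwise
positive form of it. We also leave open whether any other diagram cut out by
a line gives a product.
\end{remark}

The proofs count, in two ways, lattices on a curve with $d$ branches
$y^\alpha=c_rx^\beta$. Separating the branches gives a product of $d$
coprime sums. Degenerating the curve to $y^a=0$ gives the sums $T_\eta$.

\section{Notation and standard facts}

\subsection*{$q$-Pochhammer symbols and Gaussian coefficients}
We write $(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j)$ and $(q)_n=(q;q)_n$. A list of
arguments denotes a product. We put $\qbin nmq=(q)_n/((q)_m(q)_{n-m})$ if
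$0\le m\le n$, and $\qbin nmq=0$ otherwise. In particular
$\qbin\infty mq=1/(q)_m$ for $m\ge0$. For finite $n$ we have
$\qbin nm{q^{-1}}=q^{-m(n-m)}\qbin nmq$.

\subsection*{Finite sums}
From now on, a \defn{partition} is a dominant $\eta\in\Z^d$ with
$\eta_d\ge0$, and we set $\eta_r=0$ for $r>d$. Put
\[ (q)_\eta=\prod_{r=1}^d(q)_{\eta_r-\eta_{r+1}},\quad
   S(\eta)=\sum_{r\ge1}\eta_r\eta_{r+1},\quad
   C(\eta)=\tfrac{\alpha\beta}2\abs\eta^2-\tfrac{\kappa-1}2\norm\eta^2-S(\eta).\]
We use three finite sums.
\begin{itemize}
\item $F_\eta$ is the sum \eqref{eq:T} with $h_1=\eta_d$ in place of
$h_1=\infty$.
\item $Z^{\bm}_{a,b;N}$ is the sum of $q^{Q(\bn)}B_{(N,0,\dots,0)}(\bn)$
over $\bn\in\Z_{\ge0}^{Y^+}$ with diagonal $\bm$.
\item $f_N$ is the sum $F_{(N)}$ for the coprime pair $(\alpha,\beta)$.
\end{itemize}
After regrouping its factors, $B_{(\infty,0,\dots,0)}(\bn)$ is the product
in the definition of $Z^\pm_{a,b}$. Our form $Q$ is the restriction to $Y^+$
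of the HJO form of the coprime pair $(2a^2,2ab-1)$. By Huang's theorem
\cite[Theorem~1.3]{Huang}, it follows that $Q(\bn)\ge c\norm\bn^2$ on plane
partitions, for some $c>0$. Hence $Z^\pm_{a,b}$ converges formally and for
$\abs q<1$. As $N\to\infty$, we have the coefficientwise limits
\begin{equation}\label{eq:limits}
Z^{\bm}_{a,b;N}\to Z^{\bm}_{a,b},\qquad f_N\to P_{\alpha,\beta},
\end{equation}
the second by Theorem~\ref{thm:HLO}.

\subsection*{$q$-Whittaker polynomials}
For dominant $\eta\in\Z^d$,
\begin{equation}\label{eq:GT}
\W_\eta(z;q)=\sum\ \prod_{s=1}^d z_s^{\abs{\mu^{(s)}}-\abs{\mu^{(s-1)}}}
\prod_{r=1}^{s-1}\qbin{\mu^{(s)}_r-\mu^{(s)}_{r+1}}{\mu^{(s)}_r-\mu^{(s-1)}_r}{q}.
\end{equation}
The sum is over Gelfand--Tsetlin patterns: $\mu^{(s)}\in\Z^s$,
$\mu^{(d)}=\eta$, and $\mu^{(s)}_r\ge\mu^{(s-1)}_r\ge\mu^{(s)}_{r+1}$. This
is the Macdonald polynomial with second parameter zero
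\cite[VI.7]{MacBook}. It is symmetric in $z$ and $K_{\eta\eta}=1$. For
dominant $\xi$, we have $K_{\eta\xi}=0$ unless $\xi\le\eta$ in the dominance
order. Adding $(N^d)=(N,\dots,N)$ to both indices does not change
$K_{\eta\xi}$.

Let $\bar\mu$ and $\mu$ be consecutive rows of a pattern with nonnegative
entries, padded with zeros, and let $\theta=\mu-\bar\mu$. Then
\begin{equation}\label{eq:rows}
\sum_r\theta_r\Bigl(\bar\mu_r-\sum_{s>r}\theta_s\Bigr)
=\tfrac12\bigl(\norm\mu^2-\norm{\bar\mu}^2-\abs\theta^2\bigr).
\end{equation}
Since $\sum_{s>r}\theta_s\le\mu_{r+1}$, this is at least
$\sum_r\theta_r(\bar\mu_r-\mu_{r+1})$, the degree in $q$ of the
corresponding factor of \eqref{eq:GT}. Summing over the rows, we find that
\begin{equation}\label{eq:Ktilde}
\widetilde K_{\eta\xi}:=q^{(\norm\eta^2-\norm\xi^2)/2}K_{\eta\xi}(q^{-1})
\in\Z_{\ge0}[q].
\end{equation}

Macdonald's identity of type $A_{d-1}^{(1)}$ \cite{Mac72} can be written as
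\begin{equation}\label{eq:Mac}
\Theta(w;t)=\sum_{\abs\nu=0}\epsilon(\nu)\,t^{\omega(\nu)}w^{-\nu},\qquad
\omega(\nu)=\frac1d\Bigl(\frac{\norm\nu^2}2+\sum_{r=1}^dr\nu_r\Bigr).
\end{equation}
Here $\epsilon(\nu)$ is the sign of the map $r\mapsto r+\nu_r$ on $\Z/d\Z$,
and is $0$ if this map is not a permutation. Finally, Macdonald's
orthogonality relations \cite[VI.9]{MacBook} give the constant term
\begin{equation}\label{eq:orth}
[z^0]\ \W_{\mu}(z;t)\,\W_\eta(z^{-1};t)\,\Theta(z;t)
=\delta_{\mu\eta}\prod_{r=1}^{d-1}(t;t)_{\Delta_r}.
\end{equation}
(The average of $\Theta$ over permutations of $z$ is the usual weight
$\frac1{d!}\prod_{r\ne s}(z_r/z_s;t)_\infty$ times $(t;t)_\infty^{d-1}$.)
Only finitely many terms of \eqref{eq:Mac} contribute to \eqref{eq:orth}. It
is thus an identity of polynomials in $t$, and we may use it at $t=q^{-1}$.

\section{Counting lattices and the proof of Theorem~\ref{thm:matrix}}\label{sec:lattices}

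In this section and the next, $\F$ is a finite field and $q=1/\abs\F$. Fix a
partition $\eta$ with conjugate $\eta'$, and let $h$ be as in $F_\eta$.
Consider the module
\[ \bar V=\bigoplus_{s=1}^{\eta_1}
   \bigl(\F[x^{\pm1},y]/(y^{\alpha\eta'_s})\bigr)v_s,\qquad
   \deg v_s=0,\quad\deg x=a,\quad\deg y=b'.\]
For $i\in\Z$ and $1\le j\le a$, let $\bar V_{i,j}$ be the span of the
vectors $x^{-i}y^{a-j}v_s$. These spaces have distinct degrees
$ab'-\ell(i,j)$, and their dimensions are
\[ e_j=\eta_{\lfloor(a-j)/\alpha\rfloor+1}=h_1+\dots+h_j.\]
Put $e_j=0$ for other $j$. The operator $x$ is bijective and lowers $i$,
while $y$ maps $\bar V_{i,j}$ onto $\bar V_{i,j-1}$. Among the cells with
$i\ge1$, those of positive degree form $Y^-$, and those of degree greater
than $-1$ form $Y^+$.

Filter $V=\F((x))\otimes_{\F[x^{\pm1}]}\bar V$ by the lowest degree present.
A \defn{lattice} is an $\F[[x]]$-lattice $L\subset V$, and its lowest terms
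form a graded subspace $G=\gr L$ of $\bar V$. We say that $L$ and $G$ have
\defn{type} $\bn\in\Z_{\ge0}^{Y^+}$ if $G_{i,j}=\bar V_{i,j}$ for $i\le0$
and $\dim G_{i,j}=n_{i,j}$ for $i\ge1$.

For $d=1$, the following count is due to HJO \cite{HJO}. Step~2 of the proof
follows the method of Goresky, Kottwitz, and MacPherson \cite{GKM}.

\begin{prop}\label{prop:count}
Let $\tilde y$ be an $\F((x))$-linear operator on $V$ such that every
homogeneous component of $\tilde y-y$ has degree greater than $b'$. Let
$\bn$ have diagonal $\bm$, and suppose that $\bm=0$ or that $\eta=(N^d)$.
Then the number of $\tilde y$-stable lattices of type $\bn$ is
\[ q^{-C(\eta)-\eta_d\abs\bm}\,q^{Q(\bn)+\Lambda_h(\bn)}B_h(\bn).\]
\end{prop}

\begin{proof}
If $L$ is $\tilde y$-stable, then $G=\gr L$ is an $\F[x,y]$-module. For $G$
of type $\bn$, the numbers
\[ \gamma_p=\dim(G/xG)_p,\qquad c_p=\dim(\bar V/G)_p,\qquad
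   H_w=\sum_{\ell(p)-\ell(p')=w}\gamma_pc_{p'}\]
depend only on $\bn$.

\emph{Step 1: graded modules.} Choose the spaces $G_{i,j}$, $(i,j)\in Y^+$,
in order of increasing $j$, and for fixed $j$ in order of decreasing $i$.
The only condition is
$xG_{i+1,j}\subseteq G_{i,j}\subseteq y^{-1}G_{i,j-1}$. The outer spaces are
nested by the earlier choices, and have dimensions $n_{i+1,j}$ and
$h_j+n_{i,j-1}$. Since $h_j+n_{i,j-1}-n_{i,j}=c_{i,j}-c_{i,j-1}$, the number
of graded submodules of type $\bn$ is $q^{-H_0+H_{b'}}B_h(\bn)$.

\emph{Step 2: lifts.} Fix such a $G$. Let
$\mathfrak g=\End_{\F[x^{\pm1}]}\bar V$, which is graded by $\frac1{2a}\Z$,
and let $\mathfrak a=\End_{\F[x]}G$. As $G$ is free over $\F[x]$, we have
$\dim\mathfrak g_w/\mathfrak a_w=H_w$, and this vanishes for large $w$. We
claim that
\begin{equation}\label{eq:onto}
[y,\,\cdot\,]\colon\mathfrak g_w/\mathfrak a_w\longrightarrow
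\mathfrak g_{w+b'}/\mathfrak a_{w+b'}\quad\text{is onto for $w>0$.}
\end{equation}
The trace form pairs $\mathfrak g_{w+b'}$ perfectly with
$\mathfrak g_{-w-b'}$. Suppose that $\psi\in\mathfrak g_{-w-b'}$ is
orthogonal to $[y,\mathfrak g_w]$ and to $\mathfrak a_{w+b'}$. The first
condition says that $\psi$ commutes with $y$. The second implies that the
matrix of $\psi$ in a homogeneous basis of $G$ has no negative powers of
$x$, so $\psi G\subseteq G$. Then $\psi v_s$ is an element of $G$ of degree
$-w-b'\le-1$, and so it is zero. The $v_s$ generate $\bar V$ over
$\F[x^{\pm1},y]$. Hence $\psi=0$, which proves \eqref{eq:onto}.

Choose a complement $\mathfrak c_w$ to $\mathfrak a_w$ in $\mathfrak g_w$,
and let $\hat G$ be the closure of $G$ in $V$. By lifting a basis of $G$, we
see that the automorphisms $1+(\text{terms of positive degree})$ act
transitively on the lattices with $\gr L=G$. Each such lattice can therefore
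be written uniquely as $g\hat G$, where $g=\prod_{w>0}(1+\psi_w)$ with
$\psi_w\in\mathfrak c_w$, the factors being in increasing order of $w$. It
is $\tilde y$-stable exactly when every component of $g^{-1}\tilde yg$ lies
in $\mathfrak a$. The component of degree $w+b'$ is $[y,\psi_w]$ plus terms
determined by the earlier factors. By \eqref{eq:onto}, there are
$q^{-H_w+H_{w+b'}}$ choices for $\psi_w$. Multiplying over $w>0$ and
including Step~1, we obtain $q^{-H}B_h(\bn)$ lattices, where
$H=\sum_{0\le w<b'}H_w$.

\emph{Step 3: the exponent.} Let $\chi(z)=1_{0\le z<b'}$, so that
$U(z)=\chi(z)-\chi(z-a)$ and
$H=\sum\gamma_pc_{p'}\chi(\ell(p)-\ell(p'))$. Summation by parts gives
\[ \sum_p\gamma_p\,\chi(\ell(p)-z)
   =\sum_pn_p\,U(\ell(p)-z)+\sum_je_j\,\chi(b'j-z).\]
Moreover $c_{i,j}=e_j-n_{i,j}$ for $i\ge1$, and $c_{i,j}=0$ for $i\le0$.
Using $\sum_{i\ge1}U(z-ai)=\chi(z-a)$, we get
\[ H=-Q(\bn)+\sum_pn_p\bigl(e_{\lfloor(\ell(p)-a)/b'\rfloor}
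     -e_{\lceil\ell(p)/b'\rceil}\bigr)+\sum_{j>j'}e_je_{j'}\,\varphi(j-j'),\]
where $\varphi(z)=\lfloor b'z/a\rfloor-\lfloor b'(z-1)/a\rfloor$.

For $p\in Y^-$, both subscripts in the middle sum lie in $[1,a]$, and these
cells contribute $-\Lambda_h(\bn)$. For a diagonal cell, the first subscript
lies in $[1,a]$ and the second exceeds $a$. Under our hypothesis, the
diagonal therefore contributes $\eta_d\abs\bm$.

For $1\le z<a$ we have
$\varphi(z)=\lceil\beta z/\alpha\rceil-\lceil\beta(z-1)/\alpha\rceil-1_{z=1}$.
Divide $[1,a]$ into $d$ blocks of length $\alpha$, on each of which $e_j$ is
constant. The sum of $\varphi(j-j')$ over two different blocks is
$\alpha\beta$, less $1$ if they are adjacent. Within one block it is
$\sum_{z=1}^{\alpha-1}\lfloor\beta z/\alpha\rfloor=(\alpha-1)(\beta-1)/2$.
Hence the last sum in $H$ equals $C(\eta)$.
\end{proof}

The last step also shows that
$C((N^d))=N^2\sum_{z=1}^{a-1}\lfloor b'z/a\rfloor=N^2\abs{Y^-}$.

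\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Let $R$ be the quotient of $\F[x,y]$ by the monomials $x^{i-1}y^{j-1}$ with
$(i,j)\notin Y^\pm$, and let $R^*=\Hom_\F(R,\F)$. The sum in the theorem is
$\sum1/\abs{\Aut M}$, taken over isomorphism classes of finite $R$-modules.
We have $\abs{\Hom_R(M,(R^*)^N)}=\abs M^N$, and the proportion of injective
maps increases to $1$ with $N$. The sum is therefore the limit of
$\sum\abs M^{-N}$, taken over submodules $M\subseteq(R^*)^N$.

Take $\eta=(N^d)$ and $\tilde y=y$, and let $L^\circ$ be the
$\F[[x,y]]$-span of the $v_s$. In $V/L^\circ$, the cells of $Y^\pm$ span a
copy of $(R^*)^N$. So the modules $M$ correspond to the $y$-stable lattices
$L\supseteq L^\circ$ whose type $\bn$ is supported on $Y^\pm$, and
$\abs M^{-N}=q^{N\abs\bn}$.

The module automorphisms $v_s\mapsto v_s+w_s$ with $w_s\in V_{>0}$ form a
compact group, which permutes the stable lattices of type $\bn$. For each
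such $L$, a Haar-random element of this group maps every $v_s$ into $L$ with
probability
\[ [V_{>0}:L\cap V_{>0}]^{-N}=q^{N(N\abs{Y^-}-\abs\bn+\abs\bm)}.\]
This is consequently the proportion of these lattices that contain
$L^\circ$. By Proposition~\ref{prop:count}, the type $\bn$ contributes
$q^{Q(\bn)}B_{(N,0,\dots,0)}(\bn)$ to $\sum\abs M^{-N}$. Now let
$N\to\infty$.
\end{proof}

\section{A finite identity}\label{sec:finite}

\begin{prop}\label{prop:finite}
For every $\lambda\in\Z_{\ge0}^d$, we have the identity of rational
functions
\begin{equation}\label{eq:finite}
\prod_{r=1}^d\frac{f_{\lambda_r}}{(q)_{\lambda_r}}
=\sum_\eta q^{\kappa(\norm\eta^2-\norm\lambda^2)/2}
 K_{\eta\lambda}(q^{-1})\,\frac{F_\eta}{(q)_\eta},
\end{equation}
where the sum is over partitions $\eta$ with $\abs\eta=\abs\lambda$.
\end{prop}

\subsection{The setting}
It suffices to prove \eqref{eq:finite} at $q=1/\abs\F$ with $\abs\F>d$. Let
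$E=\bigoplus_{r=1}^dE_r$ with $E_r=\F^{\lambda_r}$, and let $u$ act on the
$E_r$ by distinct scalars $c_r\in\F^\times$. Choose integers $l,l'$ with
$l'\alpha-l\beta=1$. On $E((t))$, consider the operators
\[ x=u^lt^\alpha,\qquad \tilde y=u^{l'}t^\beta,\qquad\text{so that}\qquad
   \tilde y^{\,\alpha}=ux^\beta.\]
For a subspace $D\subseteq E$, put $D_r=D+uD+\dots+u^{r-1}D$. The
\defn{profile} of $D$ is the partition with parts $\eta_r=\dim D_r/D_{r-1}$,
and $D$ is \defn{generating} if $D_d=E$. A $\tilde y$-stable
$\F[[x]]$-lattice $L\subseteq E[[t]]$ is \defn{full} if its image $L_0$ in
$E=E[[t]]/tE[[t]]$ is generating.

\begin{lemma}\label{lem:fibre}
Let $D$ be a generating subspace with profile $\eta$.
\begin{enumerate}
\item There are $q^{-C(\eta)}F_\eta$ full lattices with $L_0=D$.
\item If $\eta=(N^d)$, there are $q^{-C(\eta)-N\abs\bm}Z^{\bm}_{a,b;N}$ full
lattices such that $L_0\supseteq D$ and
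$\dim(L_0\cap D_{r+1})/(L_0\cap D_r)=m_r$ for $1\le r<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $(v_s)$ of $D$ adapted to the increasing kernels of the
surjections $u^r\colon D\to D_{r+1}/D_r$. After reordering, the vectors
$u^mv_s$ with $m<\min(r,\eta'_s)$ form a basis of $D_r$, and
$u^{\eta'_s}v_s\in D_{\eta'_s}$.

Consider the vectors $x^i\tilde y^jv_s$ with $i\in\Z$ and
$0\le j<\alpha\eta'_s$. Those lying in $t^nE$ are the vectors $t^nu^mv_s$,
$0\le m<\eta'_s$, multiplied by a common power of $u$. So they form a basis
of $t^nE$, and $x^i\tilde y^jv_s\mapsto x^iy^jv_s$ identifies $E((t))$ with
the space $V$ of Section~\ref{sec:lattices}.

The operators $\tilde y$ and $y$ agree on these vectors unless
$j=\alpha\eta'_s-1$. For this $j$ and $i=0$, the operator $y$ gives $0$,
while $\tilde y$ gives an element of $x^{\beta\eta'_s}D_{\eta'_s}$. The
basis vector $u^mv_s$ has degree $-m/(2d)$. Hence every term of this element
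has degree greater than $a\beta\eta'_s-\eta'_s/(2d)=\alpha\eta'_sb'$, and
Proposition~\ref{prop:count} applies to $\tilde y$.

Under our identification, $E[[t]]=V_{>-1}$ and $tE[[t]]=V_{>0}$. The induced
filtration on $E$ is $(D_r)$, with $D=\bar V_{0,a}$ and
$D_{r+1}/D_r=\bar V_{p_r}$. Thus the full lattices with $L_0\supseteq D$ are
exactly the stable lattices that have a type $\bn$, and then
$n_{p_r}=\dim(L_0\cap D_{r+1})/(L_0\cap D_r)$. Summing over $\bn$ gives both
assertions.
\end{proof}

\subsection{Separating the branches}
The next lemma is an instance of Harish-Chandra's parabolic descent.

\begin{lemma}\label{lem:descent}
The number of full lattices is
$q^{-\alpha\beta\abs\lambda^2/2+(\kappa-1)\norm\lambda^2/2}\prod_rf_{\lambda_r}$.
\end{lemma}

\begin{proof}
The unimodular group $\mathsf G=\prod_r\GL_{\lambda_r}(\F((t)))$ acts on the
set $\mathcal X$ of all $\tilde y$-stable lattices in $E((t))$. Let
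$\mathsf K$ be the stabilizer of $E[[t]]$. For any equivariant map
$\mathcal X\to\mathsf G/\mathsf K$, each $\mathsf G$-orbit meets the fibre
over the base point in one $\mathsf K$-orbit. This fibre therefore has
$\sum_{[L]\in\mathsf G\backslash\mathcal X}
\mathrm{vol}(\mathsf K)/\mathrm{vol}(\mathrm{Stab}\,L)$ elements, whatever
the map.

Let $V_r=E_r((t))$, let $\mathrm{pr}_r$ be the projection to $V_r$, and put
$L^{(r)}=\mathrm{pr}_r(L\cap(V_1\oplus\dots\oplus V_r))$. We compare the
maps
\[ L\mapsto\bigoplus_r\F[[t]]\,\mathrm{pr}_rL\qquad\text{and}\qquad
   L\mapsto\bigoplus_r\F[[t]]\,L^{(r)}.\]
The fibre of the first consists of the full lattices. The fibre of the
second consists of those $L$ for which each $L^{(r)}$ is full in $V_r$. By
Lemma~\ref{lem:fibre}(1) for the pair $(\alpha,\beta)$, there are
$q^{-(\alpha-1)(\beta-1)\lambda_r^2/2}f_{\lambda_r}$ choices for $L^{(r)}$.

Put $V'=V_1\oplus\dots\oplus V_{r-1}$. Given $L'=L\cap V'$ and $L^{(r)}$,
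the choices for $L\cap(V'\oplus V_r)$ correspond to the kernel of
$[\tilde y,\,\cdot\,]$ on
\[ \Hom_{\F((x))}(V_r,V')\big/\Hom_{\F[[x]]}(L^{(r)},L').\]
The dimension of this kernel is the $x$-adic valuation of
$\det[\tilde y,\,\cdot\,]$, which is a resultant of characteristic
polynomials. On $V_s$ the characteristic polynomial of $\tilde y$ is
$(z^\alpha-c_sx^\beta)^{\lambda_s}$, so the valuation is
$\alpha\beta\lambda_r\sum_{s<r}\lambda_s$. Multiplying over $r$ completes
the proof.
\end{proof}

\subsection{Counting subspaces}
The link between profiles and $q$-Whittaker polynomials is known; see Ram
and Schlosser \cite{RS}. We include a proof of the form we need.

\begin{lemma}\label{lem:profile}
The number of generating subspaces with profile $\eta$ is
\[ \sigma_\eta(\lambda)=q^{-S(\eta)}\,\widetilde K_{\eta\lambda}\,
   \frac{(q)_{\lambda_1}\cdots(q)_{\lambda_d}}{(q)_\eta}.\]
\end{lemma}

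\begin{proof}
Let $g=\eta_1$. A submodule $M\subseteq\F[z]^g$ of finite codimension has a
\emph{reduced} basis, that is, a basis whose leading coefficients are
linearly independent. Let $\mu_r$ be the number of its elements of degree at
least $r$, so that $\mu_0=g$. Then $\mu_1+\dots+\mu_r$ is the dimension of
the image in $\F[z]^g/M$ of the polynomials of degree less than $r$. Call
$\mu=(\mu_1,\mu_2,\dots)$ the profile of $M$.

Given surjections $\phi_s\colon\F^g\to E_s$, define $M_0=\F[z]^g$ and
$M_s=\{v\in M_{s-1}:\phi_s(v(c_s))=0\}$. Then $\F[z]^g/M_d\cong E$, with $z$
acting as $u$. The image of $(\phi_s)\colon\F^g\to E$ is generating, and has
the same profile as $M_d$. Hence $\sigma_\eta(\lambda)$ is
$\prod_s\abs{\GL_{\lambda_s}(\F)}/\abs{\GL_g(\F)}$ times the number of
tuples $(\ker\phi_s)$ for which $M_d$ has profile $\eta$.

Suppose that $M_{s-1}$ has profile $\bar\mu$. Evaluation at $c_s$ takes a
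reduced basis of $M_{s-1}$ to a basis of $\F^g$, and the degrees define an
increasing flag in $\F^g$. After a constant triangular change of the reduced
basis, a subset of it evaluates to a basis of $\ker\phi_s$. Multiplying the
remaining elements by $z-c_s$ gives a reduced basis of $M_s$. If $\theta_r$
elements of degree $r-1$ are multiplied, then $M_s$ has profile
$\mu=\bar\mu+\theta$, and $\abs\theta=\lambda_s$. The number of subspaces
$\ker\phi_s$ in this position relative to the flag is
\[ q^{-\sum_r\theta_r(\bar\mu_r-\sum_{r'>r}\theta_{r'})}
   \prod_{r\ge1}\qbin{\bar\mu_{r-1}-\bar\mu_r}{\theta_r}{q^{-1}}.\]
Put $\Phi(\mu)=\prod_{r\ge0}(q^{-1};q^{-1})_{\mu_r-\mu_{r+1}}$. By
\eqref{eq:rows}, this number equals
\[ q^{-(\norm\mu^2-\norm{\bar\mu}^2-\lambda_s^2)/2}\,
   \frac{\Phi(\bar\mu)}{\Phi(\mu)}
   \prod_{r\ge1}\qbin{\mu_r-\mu_{r+1}}{\mu_r-\bar\mu_r}{q^{-1}}.\]
The product over $s$ telescopes. By \eqref{eq:GT}, the number of tuples is
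\[ q^{-(\norm\eta^2-\norm\lambda^2)/2}K_{\eta\lambda}(q^{-1})
   \frac{\Phi(0)}{\Phi(\eta)},\qquad\text{where}\qquad
   \frac{\Phi(0)}{\Phi(\eta)}=q^{\norm\eta^2-g^2-S(\eta)}\frac{(q)_g}{(q)_\eta}.\]
The lemma follows, since $\abs{\GL_n(\F)}=q^{-n^2}(q)_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
By Lemma~\ref{lem:fibre}(1), there are
$\sum_\eta\sigma_\eta(\lambda)q^{-C(\eta)}F_\eta$ full lattices. Substitute
Lemma~\ref{lem:profile}, and compare the result with
Lemma~\ref{lem:descent}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:theta} and~\ref{thm:GIS}}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Fix $\nu\in\Z^d$. In \eqref{eq:finite}, take $\lambda=\nu+(N^d)$ and replace
$\eta$ by $\eta+(N^d)$. This changes neither $\norm\eta^2-\norm\lambda^2$
nor $K_{\eta\lambda}$. The term indexed by a given pair $(\eta,\bn)$ is a
Laurent series whose coefficients are nonnegative integers and weakly
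increase with $N$. By monotone convergence and \eqref{eq:limits},
\[ \frac{P_{\alpha,\beta}^{\,d}}{(q)_\infty^{d}}
   =\sum_{\eta\ \mathrm{dominant}}
    \frac{q^{\kappa(\norm\eta^2-\norm\nu^2)/2}K_{\eta\nu}(q^{-1})\,T_\eta}
         {(q)_{\Delta_1}\cdots(q)_{\Delta_{d-1}}(q)_\infty}.\]
Multiply by $(q)_\infty q^{\kappa\norm\nu^2/2}z^\nu$ and sum over
$\abs\nu=0$ to get the first assertion. Positivity also shows that all of
these sums, including each $T_\eta$, converge formally and converge
absolutely for $0<\abs q<1$.

Next, let $\zeta=e^{2\pi\sqrt{-1}/d}$ and
$\vartheta(w;t)=(w,t/w,t;t)_\infty=\sum_{n\in\Z}(-1)^nt^{\binom n2}w^n$.
Taking constant terms in
$\prod_{r=1}^d\vartheta(\zeta^rw;t)=\vartheta(w^d;t^d)\,(t;t)_\infty^d/(t^d;t^d)_\infty$
gives
\[ \sum_{\abs\nu=0}t^{\norm\nu^2/2}\zeta^{\sum r\nu_r}
   =\frac{(t;t)_\infty^d}{(t^d;t^d)_\infty}.\]
By definition,
$r_{a,b}=d\,r_{\alpha,\beta}+d-1-d\cdot1_{\kappa\Z}+1_{d\kappa\Z}$, and so
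\begin{equation}\label{eq:Pab}
P_{a,b}=\frac{P_{\alpha,\beta}^{\,d}}{(q)_\infty^{d-1}}\cdot
\frac{(q^\kappa;q^\kappa)_\infty^d}{(q^{d\kappa};q^{d\kappa})_\infty}.
\end{equation}
The second assertion follows on taking $t=q^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GIS}]
Multiply \eqref{eq:finite} by $q^{\kappa\norm\lambda^2/2}z^\lambda$ and sum
over all $\lambda$ of a fixed size. The right side is then an expansion in
the polynomials $\W_\eta(z;q^{-1})$. We extract the coefficient of
$\W_{\eta+(N^d)}$ using \eqref{eq:Mac} and \eqref{eq:orth} at $t=q^{-1}$.
Since $(q^{-1};q^{-1})_m=(-1)^mq^{-\binom{m+1}2}(q)_m$, we obtain
\begin{multline*}
\frac{F_{\eta+(N^d)}}{(q)_{N+\eta_d}}
\prod_{r<d}(-1)^{\Delta_r}q^{-\binom{\Delta_r+1}2}\\
=\sum_\xi K_{\eta\xi}(q^{-1})\sum_{\abs\nu=0}\epsilon(\nu)\,
q^{\kappa(\norm{\xi+\nu}^2-\norm\eta^2)/2-\omega(\nu)}
\prod_{r=1}^d\frac{f_{N+\xi_r+\nu_r}}{(q)_{N+\xi_r+\nu_r}},
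\end{multline*}
where terms with a negative subscript are zero. The exponent of $q$ equals
\[ \tfrac\kappa2\bigl(\norm\xi^2-\norm\eta^2\bigr)+(d\kappa-1)\,\omega(\nu)
   -\kappa\sum_r(r-\xi_r)\nu_r.\]
It tends to infinity with $\norm\nu$, because $d\kappa-1=a+b-1>0$. We may
therefore let $N\to\infty$ termwise. The sum over $\nu$ is then evaluated by
\eqref{eq:Mac} with $t=q^{a+b-1}$ and $w_r=q^{\kappa(r-\xi_r)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sum}}

We compare two triangular systems that have the same matrix. This idea is
also used by Oblomkov \cite{Ob} to prove his cabling formula. Fix $d$,
$\kappa$, and $\bm$. For a partition $\eta$ of $dN$, put
\[ w(\eta)=\tfrac12\sum_{r=1}^d(\eta_r-N)^2,\qquad
   \Pi_\eta=q^{(\kappa-1)w(\eta)}F_\eta/P_{\alpha,\beta}^{\,d}.\]

\begin{lemma}\label{lem:cong}
Let $M\ge1$. For all sufficiently large $N$ and all partitions $\eta$ of
$dN$, the class of $\Pi_\eta$ modulo $q^M\Z[[q]]$ is the same for all
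coprime pairs $(\alpha,\beta)$ with sum $\kappa$.
\end{lemma}

\begin{proof}
For partitions $\lambda$ of $dN$, Proposition~\ref{prop:finite} reads
\[ \sum_\eta\frac{\widetilde K_{\eta\lambda}}{(q)_\eta}\,\Pi_\eta
   =q^{(\kappa-1)w(\lambda)}
    \prod_{r=1}^d\frac{f_{\lambda_r}/P_{\alpha,\beta}}{(q)_{\lambda_r}}.\]
The matrix on the left does not depend on $(\alpha,\beta)$. By
\eqref{eq:Ktilde}, it is triangular over $\Z[[q]]$ with units on the
diagonal, so it is invertible over $\Z[[q]]$. It thus suffices to prove the
claim for the right side. If $w(\lambda)\ge M$, the right side vanishes
modulo $q^M$. Otherwise every $\lambda_r$ exceeds $N-\sqrt{2M}$. For large
$N$, \eqref{eq:limits} then gives
$f_{\lambda_r}/P_{\alpha,\beta}\equiv1\pmod{q^M}$.
\end{proof}

\begin{lemma}\label{lem:rho}
Fix $N$. For each finite field with $\abs\F=1/q>d$, there are real numbers
$\rho_\eta$, independent of $(\alpha,\beta)$, such that
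\[ Z^{\bm}_{a,b;N}/P_{\alpha,\beta}^{\,d}=\sum_\eta\rho_\eta\Pi_\eta,\qquad
   0\le\rho_\eta\le\widetilde K_{\eta,(N^d)}/(q)_\eta.\]
\end{lemma}

\begin{proof}
Take $\lambda=(N^d)$ in Section~\ref{sec:finite}. Then $E$ is free of rank
$N$ over $\F[u]\cong\F^d$. Let $D$ be the $\F$-span of a basis of this
module, so that $D$ has profile $(N^d)$. Let $\tau_\eta$ be the number of
subspaces $D'\supseteq D$ with profile $\eta$ such that
$\dim(D'\cap D_{r+1})/(D'\cap D_r)=m_r$ for $1\le r<d$. This number does not
involve $(\alpha,\beta)$. Comparing the two parts of Lemma~\ref{lem:fibre},
we find that
\[ q^{-C((N^d))-N\abs\bm}Z^{\bm}_{a,b;N}=\sum_\eta\tau_\eta\,q^{-C(\eta)}F_\eta.\]
This is the required identity, with
$\rho_\eta=\tau_\eta\,q^{S(\eta)+N\abs\bm-(d-1)N^2}$.

If $\tau_\eta\ne0$, then $\eta_1=N+\abs\bm$. Count the pairs consisting of a
subspace with profile $\eta$ and an ordered $\F[u]$-basis of $E$ contained
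in it. This gives
\[ \tau_\eta\,\abs{\GL_N(\F)}^d\le\sigma_\eta((N^d))\,q^{-N(N+\abs\bm)},\]
and the bound on $\rho_\eta$ follows from Lemma~\ref{lem:profile}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Fix $M$, and then fix any $N$ that is large enough for Lemma~\ref{lem:cong}.
Take two coprime pairs with sum $\kappa$, and let $\delta(q)$ be the
difference of the corresponding series
$Z^{\bm}_{a,b;N}/P_{\alpha,\beta}^{\,d}$. Both $\delta$ and the $\Pi_\eta$
are analytic at $q=0$. There are finitely many $\rho_\eta$, and they remain
bounded as $\abs\F\to\infty$. The two lemmas therefore give
$\delta(q)=O(q^M)$ along the sequence $q=1/\abs\F$. Hence $q^M$ divides the
power series $\delta$. Now let $N\to\infty$ using \eqref{eq:limits}, and
then let $M\to\infty$.
\end{proof}

\section{Theorem~\ref{thm:sum} implies Theorem~\ref{thm:main}}

Put $k=\kappa-1$, so that $dk=a+b-d$. In Theorem~\ref{thm:sum}, first take
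$\bm=0$, and then sum over all $\bm$. This gives
\[ Z^-_{a,b}=P_{\alpha,\beta}^{\,d}\,Z^-_{d,dk},\qquad
   Z^+_{a,b}=P_{\alpha,\beta}^{\,d}\,Z^+_{dk,d}.\]
We claim that $Z^-_{d,dk}=Z_{d,dk-1}$ and $Z^+_{dk,d}=Z_{dk+1,d}$, term by
term. Each sum is determined by its diagram and by the signs of $\ell$ on
the vectors $(i,j)=p-p'-e$, where $p,p'$ are cells and $e\in\{0,1\}^2$.

In the first case, both diagrams consist of the cells with $i+kj<dk$, so the
relevant vectors have $\abs j<d$. For $(d,dk)$, the sign of $\ell(i,j)$ is
that of $i+kj$, with ties decided by the sign of $-j$. This agrees with the
sign of $di+(dk-1)j$.

In the second case, both diagrams consist of the cells with $ki+j\le dk$, so
the relevant vectors have $\abs i<d$ and $\abs j<dk$. For $(dk,d)$, the sign
of $\ell(i,j)$ is that of $ki+j$, with ties decided by the sign of $-j=ki$.
This agrees with the sign of $(dk+1)i+dj$.

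The claim is proved. Applying Theorem~\ref{thm:HLO} to the coprime pairs
$(d,dk\pm1)$ now yields Theorem~\ref{thm:main}.

Finally, let $d=2$. For the pair $(2,2k)$, the diagram $Y^+$ is a row of $k$
cells, the last of which is the diagonal cell, and $Q$ is a sum of squares.
By Theorem~\ref{thm:sum}, the left side of \eqref{eq:d=2} is therefore
$P_{\alpha,\beta}^{\,2}$ times the left side of \eqref{eq:Br}. By
\eqref{eq:Br} and \eqref{eq:Pab}, this equals $P_{a,b}$. \qed

\end{document}
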